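\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\I}{\mathbb I}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corl}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remk}{Remark}

\begin{document}
\title[Sticky Jump Reflection in the Orthant]{Sticky Jump-Reflected Brownian Motion in the Orthant: Uniqueness and Boundary Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reflected Brownian motion; Feller--Wentzell boundary conditions; Completely-$\mathcal S$ matrix; Boundary Harnack principle; Invariance principle}
\subjclass[2020]{Primary: 60J50, 60F17; Secondary: 60J55, 60K25}

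\begin{abstract}
A Brownian motion on the half-line can leave zero continuously, with a delay, or by infinitely many small jumps. In an orthant, the Taylor--Williams theorem covers continuous reflection only. We give each face of the orthant, in any dimension, its own direction of reflection, its own delay and its own L\'evy measure of jumps, and prove existence and uniqueness in law. We assume the completely-$\mathcal S$ condition for the directions of reflection, and a transversality condition for the faces which are left only by jumps. The process may hit the corners. Without transversality, uniqueness can fail in the quadrant. We also prove that multidimensional switch problems converge to this process. Applications include storage of several goods and random walks with heavy-tailed steps at the boundary.
\end{abstract}
\maketitle

\section{Introduction}

Take an open network of $d$ queues, and let the load of each station tend to one. After diffusive scaling, the vector of queue lengths converges to a Brownian motion in the orthant $\R_+^d$ which is pushed in a fixed direction $b_i$ whenever its $i$th coordinate vanishes \cite{HR,Reiman}. For more general networks the limit need not be a continuous function of the noise, and heavy traffic theory rests on two theorems about laws. Taylor and Williams \cite{TW} proved that the reflected process exists and is unique in law if the matrix with columns $b_i$ is completely-$\mathcal S$. Williams \cite{Williams} proved that approximate solutions converge to it.

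A continuous push is only one of the boundary behaviors found by Feller \cite{Feller} and Wentzell \cite{Wentzell}. A face can also:
\begin{itemize}
\item delay the process, so that it spends positive time there;
\item absorb it;
\item throw it back by jumps, possibly infinitely many in a bounded time.
\end{itemize}
Jumps appear in the limit when the steps of a random walk at the boundary have a tail index below one.

On the half-line these processes are well understood. They were constructed in \cite{IM} and described by a generalized Skorokhod problem in \cite{Pil12}. Limit theorems for random walks are in \cite{IPP,LW}; see also the survey \cite{Pil26}. Pilipenko and Sarantsev \cite{PS} introduced the \emph{switch problem}, in which one function drives the system above zero and another drives it below zero, and proved a deterministic convergence theorem covering jumps, delay and absorption. For a smooth boundary in higher dimensions, see \cite{Anulova,Watanabe}. In domains with corners, jumps of the driving noise have been studied \cite{PMG}, and Costantini and Kurtz \cite{CK19} gave a theory of existence and Markov selection which allows non-local boundary conditions. We know of no uniqueness theorem or invariance principle for faces with infinitely many jumps which meet at a corner, even in the quadrant.

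In this article we prove both, in every dimension. We study the equation
\begin{equation}\label{eq:main}
X(t)=x+B(t)+\sum_{i=1}^dF_i(L_i(t))\in\R_+^d .
\end{equation}
Here $B$ is a Brownian motion, $L_i$ grows only when $X_i=0$, and the \emph{regulator} $F_i$ is a $d$-dimensional L\'evy process with a drift and non-negative jumps. Theorem~\ref{thm:unique} gives existence and uniqueness in law. For linear $F_i$ it is the Taylor--Williams theorem. Theorem~\ref{thm:limit} shows that multidimensional switch problems converge to the solution of \eqref{eq:main}, delayed or absorbed on each face at its own rate. Proposition~\ref{prop:nonunique} shows that jumps create a new kind of non-uniqueness, so that a transversality condition is needed.

For an informal picture, think of a warehouse with $d$ goods. When good $i$ runs out, the warehouse orders an emergency delivery. The delivery may be very large, and the truck also brings other goods. Thus a shortage of one good changes all the stocks, and several goods can be short at once.

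\subsection{Notation} For $x\in\R^d$ let $|x|=\max_j|x_j|$, and let $\kappa(x)=\max(0,-x_1,\dots,-x_d)$ be the distance from $x$ to $\R_+^d$. We write $\one=(1,\dots,1)$, $e_i$ for the $i$th unit vector, and $\I$ for an indicator. Inequalities between vectors are coordinatewise. The $j$th coordinates of $b_i,F_i,J_i$ are $b_{ij},F_{ij},J_{ij}$, and $x_I=(x_i)_{i\in I}$. The Skorokhod space of RCLL functions carries the $J_1$-topology, and $\Rightarrow$ is weak convergence. Filtrations satisfy the usual conditions. The letters $c,C$ denote positive constants which may change from line to line. They never depend on the starting point, on the solution, or on the scale $r$.

\subsection{Organization of this article} Section 2 explains why the known methods do not apply. Section 3 contains the definitions and the main results. Section 4 gives applications and the example of non-uniqueness. Section 5 contains the proofs of the two theorems. Two technical lemmas are proved in the Appendix.

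\section{Background: Reflection and Jumps Near a Corner}

For $d=1$ and strictly increasing $F$, equation \eqref{eq:main} has the explicit solution \cite{Pil12,PS}
\begin{equation}\label{eq:oned}
L(t)=F^{-1}\Big(\sup_{s\le t}\kappa(x+B(s))\Big),\qquad F^{-1}(y):=\inf\{s: F(s)>y\}.
\end{equation}
This formula underlies the deterministic theory of \cite{PS}. For $d\ge2$ no such theory can be expected in our generality. Even for linear regulators, the deterministic problem may have several solutions \cite{BEK}, and pathwise uniqueness may fail for Brownian input \cite{BB}. We therefore work with laws.

Away from the origin at least one face is inactive, so one can use induction on the number of faces. The question is how the process leaves the origin. Taylor and Williams, following \cite{BP,KW}, answered it by scaling and the Krein--Rutman theorem, applied to the operator which carries the process from one sphere to the next. In \cite{CK24} this argument is extended to diffusions without exact scaling. In both cases the path crosses every sphere.

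A solution of \eqref{eq:main} can skip any number of scales, and we must exclude that it jumps directly from the origin. Moreover, each face has its own time scale, and the L\'evy measures may be singular. We use induction as in \cite{TW}, but replace the spectral argument by a boundary Harnack principle at the corner. The form of this principle, and the way it yields limits of ratios, follow the pattern known for the fractional Laplacian \cite{Bogdan,BKK}. Our main work is to derive it from two-sided estimates of the boundary terms $L_i$. For existence we run the process on its total clock, a device of Kurtz; see \cite{CK19}.

\section{Definitions and the Main Results}

\subsection{Jump reflection and delays} Let $F_0$ be a Brownian motion in $\R^d$ with drift $\mu$ and non-degenerate covariance matrix $\Gamma$. For $i=1,\dots,d$, let $F_i$ be a L\'evy process equal to $b_is$ plus the sum of its jumps up to time $s$. Here $b_i\in\R^d$, and the L\'evy measure $\nu_i$ is carried by $\R^d_+\setminus\{0\}$ and satisfies $\int(1\wedge|z|)\,\nu_i(\dd z)<\infty$. Define $\psi_j$ by $\E e^{\mathrm i\xi\cdot F_j(s)}=e^{-s\psi_j(\xi)}$, and let $I_*=\{i:b_i\ne0\}$.

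\begin{defn}\label{def:sol}
A \emph{solution} of \eqref{eq:main} started at $x\in\R_+^d$ is a collection $(X,B,L,J)$ of adapted RCLL processes on a filtered probability space such that:
\begin{enumerate}[label=(\alph*)]
\item $B$ is a Brownian motion in this filtration, distributed as $F_0$, and $L_1,\dots,L_d$ are continuous and non-decreasing, with $L_i(0)=0$;
\item each $J_i$ is the sum of its jumps, its jump measure has compensator $\dd L_i(t)\,\nu_i(\dd z)$, and different $J_i$ have no common jumps;
\item $X=x+B+\sum_i(b_iL_i+J_i)\ge0$, and $\int_0^\infty X_i\,\dd L_i=0$ for each $i$.
\end{enumerate}
\end{defn}

Lemma~\ref{lem:time} below shows that $b_iL_i+J_i=F_i(L_i)$, where $B,F_1,\dots,F_d$ are independent. So this is the usual notion of a weak solution. Our first assumption is the following.

\smallskip
\noindent\textbf{(S)} For each non-empty $I\subset I_*$ there is $v\in\R_+^d$ with support $I$ such that $v\cdot b_i>0$ for all $i\in I$. For $i\notin I_*$, we have $\nu_i\{z_i>0\}=\infty$.
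\smallskip

The first part says that the matrix $(b_{ij})_{i,j\in I_*}$ is completely-$\mathcal S$. Without jumps this is necessary for existence \cite{RW}. Under (S), each $F_{ii}$ is strictly increasing and unbounded, as in \cite{PS}. Next, put
\[
\Phi_i(r)=\frac{|b_i|}r+\int\Big(1\wedge\frac{|z|}r\Big)\nu_i(\dd z),\qquad
\Phi_i^\perp(r)=\frac{b_{ii}}r+\int\Big(1\wedge\frac{z_i}r\Big)\nu_i(\dd z).
\]
Roughly, $F_i$ needs time $1/\Phi_i(r)$ to move by $r$, and time $1/\Phi_i^\perp(r)$ to move by $r$ away from the $i$th face. Our transversality condition is the following.

\smallskip
\noindent\textbf{(T)} There are $c>0$ and $\beta\in(0,1]$ such that, for all $i$ and all $r,\ve\in(0,1]$,
\[
\text{(T1)}\quad\Phi_i^\perp(r)\ge c\,\Phi_i(r),\qquad\qquad\text{(T2)}\quad\Phi_i(\ve r)\ge c\,\ve^{-\beta}\Phi_i(r).
\]

\begin{defn}
Fix \emph{delay rates} $\varrho\in[0,\infty]^d$, and let $I_\infty=\{i:\varrho_i=\infty\}$. Put
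\[
A(t)=t+\sum_{i\notin I_\infty}\varrho_iL_i(t),\qquad \sigma=\inf\{t:X_i(t)=0\text{ for some }i\in I_\infty\}.
\]
The \emph{sticky jump-reflected Brownian motion} is $X_\varrho(t)=X(A^{-1}(t)\wedge\sigma)$.
\end{defn}

\begin{remk}
Let $\mathcal L$ be the generator of $B$, and let all $\varrho_i$ be finite. By It\^o's formula, $f(X_\varrho)-\int_0^\cdot\mathcal Lf(X_\varrho)\,\dd t$ is a martingale for each $f\in C_b^2$ which satisfies the Feller--Wentzell conditions
\[
\varrho_i\mathcal Lf(y)=b_i\cdot\nabla f(y)+\int\big(f(y+z)-f(y)\big)\nu_i(\dd z)\qquad\text{on }\{y_i=0\}.
\]
\end{remk}

\subsection{The switch problem}

\begin{defn}\label{def:switch}
Fix a gap $\delta\ge0$, rates $\varrho\in(0,\infty)^d$, a point $y(0)\in\R_+^d$, and RCLL processes $G_0,\dots,G_d$ in $\R^d$ starting at $0$. A \emph{solution to the switch problem} is a process
\[
y(t)=y(0)+\sum_{j=0}^dG_j(l_j(t)),
\]
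where the \emph{clocks} $l_j\ge0$ are continuous and non-decreasing, $l_0(t)+\sum_{i\ge1}\varrho_il_i(t)=t$, and:
\begin{enumerate}[label=(\alph*)]
\item $\kappa(y(t))\le\delta$ for $\dd l_0$-almost every $t$;
\item $y_i(t)+\kappa(y(t))\le\delta$ for $\dd l_i$-almost every $t$, for $i=1,\dots,d$;
\item for all $t\ge0$ and $u\in\R_+^{d+1}$, the event $\{l(t)\le u\}$ belongs to the $\sigma$-field $\mathcal G_u$ generated by $G_j(s)$, $s\le u_j$, $0\le j\le d$, and by a randomization independent of the $G_j$.
\end{enumerate}
\end{defn}

In words, the normal regime runs only while $y$ is near the orthant. The $i$th regulator runs only while $y_i$ is, up to $\delta$, non-positive and the lowest coordinate. Within these limits the switching rule is arbitrary, provided that it does not look into the future. For $d=1$ this includes the rule of \cite{PS}.

\subsection{Main results}

\begin{thm}\label{thm:unique}
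Under {\rm(S)}, equation \eqref{eq:main} has a solution for every $x\in\R_+^d$. Under {\rm(S)} and {\rm(T)}, the law of $(X,B,L,J)$ is unique and depends continuously on $x$, and $X$ is a strong Markov process. Moreover, almost surely,
\begin{equation}\label{eq:bdry}
\int_0^\infty\I_{\{X_i=0\}}\,\dd t=0,\qquad\int_0^\infty\I_{\{X_j=0\}}\,\dd L_i=0\quad(j\ne i).
\end{equation}
\end{thm}

\begin{thm}\label{thm:limit}
Assume {\rm(S)} and {\rm(T)}. Let $y_n$ solve the switch problem with data $\delta_n$, $\varrho_n$, $y_n(0)$, $G_{n,j}$. Suppose that:
\begin{enumerate}[label={\rm(\alph*)}]
\item $G_{n,0},\dots,G_{n,d}$ are independent, and each has independent increments;
\item $G_{n,j}\Rightarrow F_j$ for $j=0,\dots,d$;
\item $y_n(0)\to x$, $\delta_n\to0$ and $\varrho_n\to\varrho\in[0,\infty]^d$.
\end{enumerate}
Then $y_n\Rightarrow X_\varrho$. Thus the $i$th face reflects instantaneously if $\varrho_i=0$, with a delay if $0<\varrho_i<\infty$, and absorbs if $\varrho_i=\infty$.
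\end{thm}

\begin{remk}
The processes $G_{n,j}$ may have jumps of both signs. Unlike the one-dimensional theorem of \cite{PS}, our results need the limiting noise to be Brownian. Condition (T) is sufficient for uniqueness, and neither half of it can be dropped, but we do not claim that it is necessary.
\end{remk}

\section{Examples and Applications}

\subsection{Admissible regulators} If $b_{ii}>0$, then $\Phi_i(r)$ and $\Phi_i^\perp(r)$ are both of order $1/r$, and (T) holds for this face \emph{whatever $\nu_i$ is}. If $b_i=0$, it suffices that $\nu_i\{|z|>r\}$ be regularly varying at $0$ with index in $(-1,0)$, and that $\nu_i\{z_i>r\}\ge c\,\nu_i\{|z|>r\}$ for small $r$. This follows from Karamata's theorem and Potter's bounds. In particular, (T) holds for every driftless stable regulator with $\nu_i\{z_i>0\}>0$. If all the regulators are of this kind, there is no further restriction on their indices, on their spectral measures, or on $\Gamma$.

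\subsection{Perturbed random walks}\label{sec:rw} Let $\xi,\eta_1,\dots,\eta_d$ be random vectors in $\R^d$, where $\xi$ is centered with covariance $\Gamma$. Consider a Markov chain $W$ with fixed $W(0)\in\R_+^d$. From a point of $\R_+^d$ it makes a step distributed as $\xi$. From any other point it makes a step distributed as $\eta_i$, where $i$ is the first index of a lowest coordinate. For each $i$, assume one of the following:
\begin{enumerate}
\item $\eta_i$ has a finite mean $b_i\ne0$. Then put $\nu_i=0$ and $c_i(n)=\sqrt n$.
\item $\eta_i$ is regularly varying with index $\beta_i\in(0,1)$, and the vague limit $\nu_i$ of $\Pb(\eta_i/t\in\cdot)/\Pb(|\eta_i|>t)$ is carried by $\R_+^d$ and charges $\{z_i>0\}$. Then put $b_i=0$ and $c_i(n)=1/\Pb(|\eta_i|>\sqrt n)$.
\end{enumerate}

\begin{corl}
If the matrix $(b_{ij})_{i,j\in I_*}$ is completely-$\mathcal S$ or empty, then $W([n\,\cdot])/\sqrt n$ converges weakly to the solution of \eqref{eq:main} with $x=\mu=0$.
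\end{corl}

\begin{proof}
Let $S_\xi,S_{\eta_i}$ be independent random walks with these steps. Put $G_{n,0}(s)=S_\xi([ns])/\sqrt n$ and $G_{n,i}(s)=S_{\eta_i}([c_i(n)s])/\sqrt n$. Then $G_{n,j}\Rightarrow F_j$, by Donsker's theorem, the law of large numbers and the stable limit theorem \cite[Chapter 7]{Resnick}. The scaled chain has the law of a solution to the switch problem with $\delta_n=0$ and $\varrho_{n,i}=c_i(n)/n\to0$. Apply Theorem~\ref{thm:limit}.
\end{proof}

For $d=1$ and heavy tails, this limit was found in \cite{IPP}.

\subsection{Storage processes} Return to the warehouse. Let the scaled stocks follow a L\'evy process $G_{n,0}\Rightarrow F_0$ until one of them falls to $-\delta_n<0$ or below. Then normal operation stops, and a delivery is ordered for a lowest stock $i$. It arrives after an exponential time with rate $\lambda_{n,i}$ and is distributed as $\eta_i/\sqrt n$, where $\eta_i\ge0$ is as in Subsection~\ref{sec:rw}, with $b_{ii}>0$ in the first case. Orders are repeated until all stocks are non-negative. This is a switch problem in which $G_{n,i}$ is a compound Poisson process with rate $c_i(n)$, and $\varrho_{n,i}=c_i(n)/\lambda_{n,i}$. Conditions (S) and (T) hold automatically. Hence, if the initial stocks converge, $\delta_n\to0$ and $\varrho_n\to\varrho$, the stocks converge to $X_\varrho$.

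\subsection{Non-uniqueness without transversality} Let $d=2$, $b_1=b_2=0$, and let $B$ be standard. Fix $0\le\alpha<\gamma<1$. Let $\nu_1$ and $\nu_2$ be the images of the measure $s^{-1-\alpha}\dd s$ on $(0,1)$ under $s\mapsto(s,s^\gamma)$ and $s\mapsto(s^\gamma,s)$. Then (S) holds. If $\alpha>0$, then $\Phi_i^\perp(r)$ and $\Phi_i(r)$ are of orders $r^{-\alpha}$ and $r^{-\alpha/\gamma}$, so (T2) holds and (T1) fails. If $\alpha=0$, both are of order $1+\log(1/r)$, so (T1) holds and (T2) fails.

\begin{prop}\label{prop:nonunique}
For these data, there are two solutions started at the origin for which the laws of $X$ differ.
\end{prop}

\begin{proof}
Solve the problem in which only the first face is present; see Subsection~\ref{sec:exist}. Then $J_{11}(t)\ge\sup_{s\le t}(-B_1(s))$. Since $\sum s_k^\gamma\ge(\sum s_k)^\gamma$, we have $J_{12}\ge J_{11}^\gamma$. Choose $\ve>0$ with $\gamma(\frac12+\ve)<\frac12-\ve$. Almost surely, for all small $t>0$, we have $\sup_{s\le t}(-B_1(s))\ge t^{1/2+\ve}$ and $|B_2(t)|\le t^{1/2-\ve}$. Hence $X_2=B_2+J_{12}>0$ for small $t>0$.

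Thus $X$ solves the full problem until the positive stopping time $1\wedge\inf\{t>0:X_2(t)=0\}$. Continue it from there by any solution; the existence proof works equally for a random starting point. For the resulting process, $X_2$ has no zeros in some interval $(0,t)$. On the other hand, $X_1$ has zeros in every such interval, because $L_1$ grows at once. The mirror image of this process is a different solution.
\end{proof}

\section{Proofs of the Main Results}

Subsection 5.1 states two lemmas whose proofs are in the Appendix. In Subsection 5.2 we show that limits of switch problems solve \eqref{eq:main}. Subsection 5.3 estimates the boundary terms, and Subsection 5.4 treats the exit from the corner. The last two subsections prove the theorems. We assume (S) throughout, and (T) from Subsection 5.3 on.

\subsection{Preliminary results} By \cite[Section II.2d]{JS}, conditions (a) and (b) of Definition~\ref{def:sol} say exactly that, for all $\xi_0,\dots,\xi_d\in\R^d$, the process
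\begin{equation}\label{eq:mart}
\exp\sum_{j=0}^d\big(\mathrm i\,\xi_j\cdot Y_j(t)+\psi_j(\xi_j)l_j(t)\big)
\end{equation}
is a local martingale, where $l_0(t)=t$, $Y_0=B$, $l_i=L_i$ and $Y_i=b_iL_i+J_i$. So we are dealing with a martingale problem, and we use two standard facts \cite[Section 6.1]{SV}. The conditional law of a solution after a stopping time is again the law of a solution. A solution stopped at a stopping time can be continued by a measurable family of solutions.

The first lemma is the multiparameter time-change theorem; see \cite{Kurtz}.

\begin{lemma}\label{lem:time}
Let $l_j$ be continuous and non-decreasing, and $Y_j$ be RCLL, all adapted and vanishing at $0$. If \eqref{eq:mart} is a local martingale for all $\xi_j$, then on an extension of the probability space $Y_j=F_j\circ l_j$, with independent copies $F_0,\dots,F_d$ of our L\'evy processes.
\end{lemma}

Adding small positive entries to the vectors in (S), we find for each non-empty $I\subset\{1,\dots,d\}$ a probability vector $v^I$ with support $I$ such that
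\begin{equation}\label{eq:v}
v^I\cdot b_i>0\quad\text{for }i\in I\cap I_*.
\end{equation}
The \emph{fall} of a function $w$ on $[s,t]$ is $\sup\{w_j(u)-w_j(u'):s\le u\le u'\le t,\ 1\le j\le d\}$. The second lemma is a variant of the oscillation inequalities of \cite{BEK,Williams}. It ignores upward moves of the input, and it lets the path leave the orthant.

\begin{lemma}\label{lem:osc}
Let $y=w+\sum_{i\in I_*}b_il_i$ on $[s,t]$, where $w$ is RCLL with fall $\omega$, the $l_i$ are continuous and non-decreasing, and $y_i+\kappa(y)=0$ holds $\dd l_i$-almost everywhere. Then
\[
\kappa(y(t))+c\sum_{i\in I_*}\big(l_i(t)-l_i(s)\big)\le\kappa(y(s))+C\omega ,
\]
where $c$ and $C$ depend only on the vectors $b_i$.
\end{lemma}

\subsection{Limits of switch problems}\label{sec:exist} In the setting of Theorem~\ref{thm:limit}, the total clock $\sum_{j\ge0}l_{n,j}$ is continuous, strictly increasing and unbounded. Use it as the new time $u$, and mark the time-changed processes by a tilde. Then $\sum_j\tilde l_{n,j}(u)=u$. Put $Y_{n,j}=G_{n,j}\circ\tilde l_{n,j}$.

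\begin{prop}\label{prop:tight}
Assume {\rm(S)} and conditions {\rm(a)--(c)} of Theorem~\ref{thm:limit}. The sequence $(\tilde l_n,Y_n)$ is tight. Every limit point $(l,Y)$ has the form
\[
l_i=L_i\circ l_0,\qquad Y_0=B\circ l_0,\qquad Y_i=(b_iL_i+J_i)\circ l_0,
\]
where $(X,B,L,J)$ is a solution started at $x$, and $l_0$ is the inverse of $t+\sum_iL_i(t)$.
\end{prop}

\begin{proof}
{\it Step 1: Tightness.} Fix $\xi_0,\dots,\xi_d$ and $U>0$. Since $F_j$ has no fixed discontinuities, $\phi_{n,j}(s):=\E e^{\mathrm i\xi_j\cdot G_{n,j}(s)}\to e^{-s\psi_j(\xi_j)}$ uniformly on $[0,U]$. For large $n$, the product over $j$ of $e^{\mathrm i\xi_j\cdot G_{n,j}(u_j\wedge U)}/\phi_{n,j}(u_j\wedge U)$ is a bounded martingale for the multiparameter filtration $(\mathcal G_u)$. By Definition~\ref{def:switch}(c), we can apply optional sampling \cite[Section 2.8]{EK} at the points $l_n(t)$. Then we apply it again for the change of time. It follows that
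\[
\mathcal M_n(u)=\prod_je^{\mathrm i\xi_j\cdot Y_{n,j}(u)}\big/\phi_{n,j}(\tilde l_{n,j}(u)),\qquad u\le U,
\]
is a martingale, bounded uniformly in $n$.

Let $h_n\to0$, and let $\tau_n\le U-h_n$ be stopping times. Then $\E[\mathcal M_n(\tau_n+h_n)/\mathcal M_n(\tau_n)]=1$. The clocks are $1$-Lipschitz, so the characteristic function of $Y_n(\tau_n+h_n)-Y_n(\tau_n)$ tends to $1$. Also $\sup_{u\le U}|Y_{n,j}(u)|\le\sup_{s\le U}|G_{n,j}(s)|$. Aldous's criterion \cite[Theorem VI.4.5]{JS} gives tightness.

{\it Step 2: The limit.} Let $(l,Y)$ be a limit point, and assume almost sure convergence. By uniform boundedness, \eqref{eq:mart} is a martingale in the filtration of $(l,Y)$. Lemma~\ref{lem:time} gives $Y_j=F_j\circ l_j$. Put $y=x+\sum_jY_j$. We have $\tilde y_n\to y$ Lebesgue-almost everywhere, and the $1$-Lipschitz clocks converge locally uniformly. So integrals of bounded continuous functions of $\tilde y_n$ against the clocks converge on bounded intervals. Hence
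\[
\kappa(y)=0\quad\dd l_0\text{-a.e.},\qquad y_i+\kappa(y)=0\quad\dd l_i\text{-a.e.}
\]
Thus Lemma~\ref{lem:osc} applies to $y$, and the fall of $w$ is at most that of $F_0\circ l_0$.

Suppose $\kappa(y(t))>0$, and let $s=\sup\{u\le t:\kappa(y(u))=0\}$. Then $\kappa(y(s))=0$, as $y$ has no negative jumps. The clock $l_0$ is constant on $[s,t]$, so Lemma~\ref{lem:osc} gives $\kappa(y(t))=0$, a contradiction. Hence $y\ge0$, and $l_i$ grows only when $y_i=0$.

{\it Step 3: Return to the time of $B$.} Suppose $l_0$ is constant on $[s,t]$, with $s<t$. By Lemma~\ref{lem:osc}, so are the $l_i$ with $i\in I_*$. For the other $i$, we then have $y_i\ge F_{ii}(l_i)-F_{ii}(l_i(s))$ on $[s,t]$. As $F_{ii}$ is strictly increasing, these $l_i$ are constant too. This contradicts $\sum_jl_j(u)=u$.

Similarly, suppose $l_0$ is bounded. Then the $l_i$ with $i\in I_*$ are bounded. For the other $i$, the difference $y_i-F_{ii}(l_i)$ is bounded below, so $l_i$ is bounded too. This is again impossible.

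Thus $l_0$ is a homeomorphism of $\R_+$. After the time change $l_0^{-1}$, the process \eqref{eq:mart} is still a local martingale, and we obtain a solution.
\end{proof}

\emph{Existence} follows. Take $G_{n,j}(s)=F_j([ns]/n)$ with independent $F_j$, and $\delta_n=0$, $\varrho_n=\one$. At each time $k/n$, start clock $0$ if $y_n\in\R_+^d$, and otherwise the clock of a lowest coordinate. Run it for time $1/n$. This solves the switch problem, and Proposition~\ref{prop:tight} gives a solution of \eqref{eq:main}. If the solution is unique in law for all $x$, then these approximations converge along every sequence $y_n(0)\to x$. This implies that the law is continuous in $x$.

For a non-empty $I\subset\{1,\dots,d\}$, the \emph{$I$-problem} is Definition~\ref{def:sol} with $L_j=0$ and $J_j=0$ for $j\notin I$, and with $X_j\ge0$ required only for $j\in I$. This subsection applies to it word for word, with $\kappa$ computed from the coordinates in $I$.

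\subsection{Estimates for the boundary terms} Fix a solution. Let $\omega(t)$ be the fall of $B$ on $[0,t]$. Put $V=\sum_i(|b_i|L_i+|J_i|)$, so that $V$ is non-decreasing and $|X-x-B|\le V$.

\begin{lemma}\label{lem:upper}
For each finite stopping time $\tau$ and all $r,\ve\in(0,1]$,
\[
\E\Big[1\wedge\frac{V(\tau)}r\Big]\le\sum_i\Phi_i(r)\,\E L_i(\tau)\le C\ve^\beta\Big(1+\frac{\E\,\omega(\tau)}{\ve r}\Big).
\]
\end{lemma}

\begin{proof}
The first inequality follows from subadditivity of $1\wedge\cdot$ and the form of the compensators. By (T2), it suffices to prove the second for $\ve=1$.

For $i\in I_*$, Lemma~\ref{lem:osc} gives $L_i\le C\omega$, and $\Phi_i(r)\le C/r$. Let $i\notin I_*$. At each jump time $s$ of $J_i$ we have $X_i(s-)=0$, and therefore $J_{ii}(s-)\le C\omega(s)$. Hence $\sum_{s\le\tau}(r\wedge\Delta J_{ii}(s))\le C\omega(\tau)+r$. The left side has mean $r\Phi_i^\perp(r)\E L_i(\tau)$. Now use (T1).
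\end{proof}

This proof does not use the law of $B$.

\begin{lemma}\label{lem:line}
There is $\theta\in(0,1]$ such that, for every solution and every $r\in(0,1]$, the event
\[
\Big\{\Big|X(t)-x-\frac t{\theta r}\one\Big|\le\frac r{10}\ \text{ for all }t\le\theta r^2\Big\}
\]
has probability at least $c$. Moreover, $\zeta_r:=\inf\{t:\min_jX_j(t)\ge r/2\}$ satisfies $\E\zeta_r\le Cr^2$.
\end{lemma}

\begin{proof}
Let $\Pb'$ be the Girsanov transform which adds the drift $\one/(\theta r)$ to $B$ on $[0,\theta r^2]$. Its density is a continuous martingale, so the compensators do not change. Put $B'(t)=B(t)-t\one/(\theta r)$ and $B^*=\sup_{t\le\theta r^2}|B'(t)|$. Then $\E'B^*\le C\sqrt\theta\,r$ and $\omega(\theta r^2)\le2B^*$. Apply Lemma~\ref{lem:upper} under $\Pb'$ with $\ve=\sqrt\theta$. For small $\theta$, we get $B^*+V(\theta r^2)\le r/10$ with $\Pb'$-probability at least $1/2$.

The density has second moment $\exp(\one\cdot\Gamma^{-1}\one/\theta)$, which does not depend on $r$. The Cauchy--Schwarz inequality gives the first claim. Repeating it on consecutive intervals of length $\theta r^2$ gives the second.
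\end{proof}

\begin{lemma}\label{lem:lower}
Let $r\in(0,1]$, $x\ge0.9r\one$ and $x_i\le3r$. There is a stopping time $\tau\le r^2$ such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item before $\tau$, we have $|X_j-x_j|<r/2$ for $j\ne i$, and $X_i<x_i+r/2$;
\item before $\tau$, there is no jump of size $r/4$ or more;
\item $\E L_i(\tau)\ge c/\Phi_i(r)$ and $\Pb(L_i(\tau)>0)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the first time when $V(t)\ge r/4$, or $|B(t)+4te_i/r|\ge r/4$, or $t=r^2$. Then (a) and (b) hold, and $L_j(\tau)=0$ for $j\neq i$. With probability at least $c$, we have $|B(t)+4te_i/r|<r/4$ for all $t\le r^2$. On this event $V(\tau)\ge r/4$, since otherwise $X_i(r^2)<3r-4r+r/2<0$. Now (c) follows from the first inequality of Lemma~\ref{lem:upper}.
\end{proof}

Suppose $x_i\le r$. A \emph{trial at scale $r$} consists of waiting for the event of Lemma~\ref{lem:line} and, if it occurs, running the process until the time given by Lemma~\ref{lem:lower}. A trial lasts at most $2r^2$. Its second stage adds on average at least $c/\Phi_i(r)$ to $L_i$, and during this stage
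\begin{equation}\label{eq:trial}
x_j+0.4r<X_j<x_j+1.6r\qquad(j\ne i).
\end{equation}
If $d\ge2$ and $|x|=r$, then on the event of Lemma~\ref{lem:line} we have $0.4r\le|X|\le2.6r$ before the end of the trial.

\begin{lemma}\label{lem:bdry}
Every solution satisfies \eqref{eq:bdry}.
\end{lemma}

\begin{proof}
The first statement follows from the occupation time formula for the semimartingale $X_i$. For the second, consider the measure $\lambda(\cdot)=\E\int_0^\infty e^{-t}\I_{\{X(t)\in\cdot\}}\dd L_i(t)$, which is finite by Lemma~\ref{lem:upper}. Let $H=\{y:y_i=y_j=0\}$. Let $\sigma_1$ be the first visit to $H$, and $\sigma_{k+1}$ the first visit from time $\sigma_k+2r^2$ on. By Lemma~\ref{lem:upper},
\[
\lambda(H)\le C\,\Phi_i(r)^{-1}\sum_k\E e^{-\sigma_k}.
\]
Start a trial at scale $r$ at each $\sigma_k$. By \eqref{eq:trial},
\[
\lambda\{0<y_j\le2r\}\ge c\,\Phi_i(r)^{-1}\sum_k\E e^{-\sigma_k}\ge c\lambda(H).
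\]
Letting $r\to0$, we get $\lambda(H)=0$.
\end{proof}

For linear regulators, Lemma~\ref{lem:bdry} is the boundary property of \cite{RW}.

\subsection{Exit from the corner} Let $\tau_0=\inf\{t:X(t)=0\}$, and $\tau_r=\inf\{t:|X(t)|\ge r\}$ for $r>0$.

\begin{prop}\label{prop:corner}
Let $d\ge2$ and $\mu=0$. Suppose that for $x\ne0$ the law $\Pb_x$ of a solution stopped at $\tau_0$ is unique, and is measurable in $x$. Then, for each $a\in(0,1/2]$, the law of $X(\tau_a)$ is the same for all solutions started at the origin.
\end{prop}

\begin{proof}
In this proof, constants may depend on $a$.

{\it Step 1: Overshoots.} Let $|x|<r\le1/2$. Put $\tau=\tau_r\wedge\tau_0$ if $x\neq0$, and $\tau=\tau_r$ if $x=0$. By Lemma~\ref{lem:line}, $\E\tau<\infty$ and $p:=\Pb(\tau=\tau_r)>0$. We call the conditional law $\pi$ of $X(\tau_r)$, given $\tau=\tau_r$, an \emph{$r$-exit law}. For $x\ne0$, we write $p_r(x)$ and $\pi_{r,x}$.

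Let $v=v^{\{1,\dots,d\}}$. Jumps before $\tau$ have size less than $r$. Therefore
\[
v\cdot x+v\cdot B(\tau)+\sum_iv\cdot b_i\,L_i(\tau)+\sum_{s\le\tau}r\wedge\big(v\cdot\Delta X(s)\big)\le2r\,\I_{\{\tau=\tau_r\}}.
\]
Take expectations, and use \eqref{eq:v} and $v\cdot z\ge c|z|$ on $\R_+^d$. This gives
\begin{equation}\label{eq:key}
\sum_i\Phi_i(r)\,\E L_i(\tau)\le Cp.
\end{equation}
If $|X(\tau_r)|>2r$, then the last jump $z$ satisfies $|z|>r$ and $|X(\tau_r)|\le2|z|$. So, for each $r$-exit law and each non-decreasing $q\ge0$,
\begin{equation}\label{eq:over}
\int_{|y|>2r}q(|y|)\,\pi(\dd y)\le C\sum_i\frac1{\Phi_i(r)}\int_{|z|>r}q(2|z|)\,\nu_i(\dd z).
\end{equation}
In particular,
\begin{equation}\label{eq:tail}
\pi\{|y|>R\}\le C\sum_i\frac{\Phi_i(R/2)}{\Phi_i(r)}\qquad(R\ge2r).
\end{equation}
By (T2), we can fix $K\ge2$ such that $\pi\{|y|>Kr\}\le1/2$ whenever $Kr\le1$. Put $r_0=a/(4K)$.

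{\it Step 2: Lower bounds.} Call a bounded Borel function $g$ \emph{$R$-harmonic} if $g(0)=0$ and $g(x)=\E_xg(X(\tau_R\wedge\tau_0))$ for $0<|x|<R$. The same identity then holds at every earlier stopping time. In particular $\mathcal Lg=0$ in $(0,R)^d$, so the classical Harnack inequality is available there.

Let $r\le r_0$, and let $g\ge0$ be $4Kr$-harmonic. Apply Lemma~\ref{lem:line} at scale $|y|$, and then Harnack's inequality in the cube $[0.9r,2.1Kr]^d$. We get $g(y)\ge c\,g(r\one)$ for $r\le|y|\le Kr$. Hence
\begin{equation}\label{eq:low}
\pi(g)\ge c\,g(r\one)\quad\text{for each $r$-exit law }\pi.
\end{equation}

Define $h(x)=\Pb_x(\tau_a<\tau_0)$, with $h(0)=0$ and $h(x)=1$ for $|x|\ge a$. This function is $a$-harmonic. Put
\[
m(r)=h(r\one),\qquad M(r)=\sup_{|y|\le r}h(y).
\]
By repeated use of Lemma~\ref{lem:line}, $h$ is bounded away from zero outside each neighborhood of the origin. Together with the previous paragraph and Harnack's inequality, this gives, for all $y\ne0$ and $r>0$,
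\begin{equation}\label{eq:doubling}
h(y)\ge c\,m(|y|),\qquad c\,m(r)\le m(s)\le Cm(r)\quad(r\le s\le2r).
\end{equation}

Now let $r\le r_0$, start at $r\one$, and take $\tau$ from Lemma~\ref{lem:lower}. Since $d\geq2$, we have $0<|X|<1.5r$ before $\tau$. A jump larger than $r$ in $[0,\tau]$ can occur only at $\tau$. Thus
\[
m(r)=\E h(X(\tau))\ge\E\int_0^\tau\int_{|z|>r}h(X(s)+z)\,\nu_i(\dd z)\,\dd L_i(s).
\]
Here $|z|\le|X(s)+z|\le3|z|$. By \eqref{eq:doubling} and Lemma~\ref{lem:lower}(c),
\begin{equation}\label{eq:jump}
\frac1{\Phi_i(r)}\int_{|z|>r}m(|z|)\,\nu_i(\dd z)\le Cm(r)\qquad(r\le r_0).
\end{equation}

{\it Step 3: A Carleson estimate.} We claim that
\begin{equation}\label{eq:carleson}
M(r)\le Cm(r)\qquad(r>0).
\end{equation}
The quantity $Q(r)=\sup_{s\ge r}M(s)/m(s)$ is finite for each $r>0$. Let $0<|x|\le r\le r_0$ and $\ve\in(0,1)$. Stop the process at $\tau=\zeta_{\ve r}\wedge\tau_{2r}\wedge\tau_0$. Lemma~\ref{lem:line} and Doob's inequality give $\E\sup_{t\le\tau}|B(t)|\le C\ve r$. By Lemma~\ref{lem:upper},
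\[
\sum_i\Phi_i(r)\E_xL_i(\tau)\le C\ve^\beta,\qquad
\Pb_x(\tau=\tau_{2r})\le\Pb_x\big(|B(\tau)|+V(\tau)\ge r\big)\le C\ve^\beta ,
\]
with $C$ independent of $\ve$. We split $h(x)=\E_xh(X(\tau))$ into three parts.
\begin{itemize}
\item If $0<|X(\tau)|<2r$, then $X(\tau)\in[\ve r/2,2r]^d$. By Harnack's inequality, this part is at most $C_\ve m(r)$.
\item The event $2r\le|X(\tau)|\le4r$ contributes at most $C\ve^\beta M(4r)\le C\ve^\beta Q(r)m(r)$.
\item The event $|X(\tau)|>4r$ contributes at most $\sum_i\E_xL_i(\tau)\int_{|z|>2r}M(2|z|)\,\nu_i(\dd z)$. By \eqref{eq:doubling} and \eqref{eq:jump}, this is at most $C\ve^\beta Q(r)m(r)$.
\end{itemize}
Fix $\ve$ so small that $M(r)/m(r)\le C_\ve+Q(r)/2$ for all $r\le r_0$. Since $Q$ is non-increasing, it follows that $Q(r)\le Q(r_0)+C_\ve+Q(r)/2$. This proves \eqref{eq:carleson}.

Combining \eqref{eq:over}, \eqref{eq:jump} and \eqref{eq:carleson}, we get $\pi(h)\le Cm(r)$ for each $r$-exit law with $r\le r_0$. Also $\pi(h)\ge c\,m(r)$ by \eqref{eq:low}. Since $g(x)=p_r(x)\pi_{r,x}(g)$ for harmonic $g$, we obtain the boundary Harnack principle: for $0<|x|<r\le r_0$ and each $4Kr$-harmonic $g\ge0$,
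\begin{equation}\label{eq:bhp}
h(x)\le Cp_r(x)m(r),\qquad\frac{g(x)}{h(x)}\ge c\,\frac{g(r\one)}{m(r)}.
\end{equation}

{\it Step 4: Long jumps are negligible.} Put $r_k=r_0(8K)^{-k}$. The shells $\{0.4r_k\le|y|\le2.6Kr_k\}$ are disjoint and lie in $\{|y|<a\}$. Start at a point $x$ with $0<|x|<r_k$. With probability at least $p_{r_k}(x)/2$, we have $\tau_{r_k}<\tau_0$ and $|X(\tau_{r_k})|\le Kr_k$. In that case start a trial at scale $|X(\tau_{r_k})|$. As $\Phi_i$ is non-increasing, the trial adds on average at least $c/\Phi_i(r_k)$ to $L_i$, inside the $k$th shell and before $\tau_a\wedge\tau_0$. Using \eqref{eq:key} with $r=a$, and then \eqref{eq:bhp}, we get
\[
Ch(x)\ge\E_xL_i(\tau_a\wedge\tau_0)\ge c\sum_{k:\,r_k>|x|}\frac{p_{r_k}(x)}{\Phi_i(r_k)}\ge c\,h(x)\sum_{k:\,r_k>|x|}\frac1{m(r_k)\Phi_i(r_k)}.
\]
Divide by $h(x)$ and let $x\to0$. The series converges, so $\ve_k:=\sum_i1/(m(r_k)\Phi_i(r_k))\to0$. By \eqref{eq:tail} and \eqref{eq:low}, for fixed $R>0$ and large $k$,
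\begin{equation}\label{eq:small}
\pi\{|y|>R\}\le C_R\,\ve_k\,\pi(h)\quad\text{for each $r_k$-exit law }\pi.
\end{equation}

{\it Step 5: A ratio limit.} Fix a Borel function $f:\R_+^d\to[0,1]$. Put $u(x)=\E_x[f(X(\tau_a));\tau_a<\tau_0]$, with $u(0)=0$ and $u(x)=f(x)$ for $|x|\geq a$. Then $0\le u\le h$. Let $\varphi_*$ and $\varphi^*$ be the lower and upper limits of $u/h$ at the origin. Given $\ve\in(0,1)$, choose $R<a$ such that the functions
\[
g_1=u-(\varphi_*-\ve)h,\qquad g_2=(\varphi^*+\ve)h-u
\]
are non-negative on $\{|x|\le R\}$. They may be negative elsewhere, but $|g_j|\le2$.

For large $k$, let $\hat g_j(x)=\E_x\max\{g_j(X(\tau_{r_{k-1}}\wedge\tau_0)),0\}$. This function is non-negative and $r_{k-1}$-harmonic. For $0<|x|<r_{k-1}$, inequality \eqref{eq:small} gives
\[
0\le\hat g_j(x)-g_j(x)\le2p_{r_{k-1}}(x)\,\pi_{r_{k-1},x}\{|y|>R\}\le2C_R\,\ve_{k-1}h(x).
\]
Apply \eqref{eq:bhp} to $\hat g_j$ with $r=r_k$:
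\[
\frac{g_j(x)}{h(x)}\ge c\,\frac{g_j(r_k\one)}{m(r_k)}-2C_R\,\ve_{k-1}\qquad(0<|x|<r_k).
\]
For each $j$, the lower limit of the left side as $x\to0$ equals $\ve$. Add the two resulting inequalities and let $k\to\infty$. We get $2\ve\ge c(\varphi^*-\varphi_*)$, where $c$ does not depend on $\ve$. Hence $u/h$ has a limit $\varphi$ at the origin.

{\it Step 6: Conclusion.} Take any solution started at the origin. Given $\ve>0$, choose $R$ such that $|u-\varphi h|\le\ve h$ on $\{|x|\le R\}$. Put $\sigma_0'=0$. Let $\sigma_n$ be the first time after $\sigma_{n-1}'$ when $|X|\ge r_k$, and let $\sigma_n'$ be the next visit to the origin. The time $\tau_a$ is finite, so it falls into one of the intervals $[\sigma_n,\sigma_n')$. Hence
\[
\E f(X(\tau_a))=\sum_n\E\big[u(X(\sigma_n));\sigma_{n-1}'<\tau_a\big],\qquad
1=\sum_n\E\big[h(X(\sigma_n));\sigma_{n-1}'<\tau_a\big].
\]
Given the past at $\sigma'_{n-1}$, the law $\pi$ of $X(\sigma_n)$ is an $r_k$-exit law. By \eqref{eq:small}, it satisfies $|\pi(u)-\varphi\pi(h)|\le(\ve+C_R\ve_k)\pi(h)$. Therefore $|\E f(X(\tau_a))-\varphi|\le\ve+C_R\ve_k$. Letting $k\to\infty$ and then $\ve\to0$, we get $\E f(X(\tau_a))=\varphi$. This number does not depend on the solution.
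\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}} Existence and \eqref{eq:bdry} are already proved. Uniqueness implies continuity in $x$, by Subsection~\ref{sec:exist}, and then the strong Markov property, by conditioning. By Girsanov's theorem, it suffices to prove uniqueness for $\mu=0$.

Write $Z=(B,L,J)$. We show by induction on $|I|$ that, for all $d$ and all data satisfying (S) and (T), the law of $Z$ in the $I$-problem is determined by $x_I$. At each stage this law is then continuous in $x_I$.

{\it Step 1: One face.} Let $I=\{i\}$. By Lemma~\ref{lem:time}, $X_i=x_i+B_i+F_{ii}(L_i)$, with $B$ and $F_i$ independent. Put $w(t)=\sup_{s\le t}\kappa(x_i+B_i(s))$. Since $X_i\ge0$, we have $F_{ii}(L_i(t))\ge w(t)$. Since $L_i$ grows only when $X_i=0$, we have $F_{ii}(s)\le w(t)$ for $s<L_i(t)$. So $L_i$ is given by \eqref{eq:oned}, and $Z$ is a function of $(B,F_i)$.

{\it Step 2: Up to the corner.} Let $|I|\ge2$. The coordinates in $I$ form a solution in dimension $|I|$ for the projected data. These data satisfy (S) and (T), since projection keeps $\Phi_i^\perp$ and leaves $\Phi_i$ between $\Phi_i^\perp$ and its old value. By Lemma~\ref{lem:bdry}, neither $\dd t$ nor any $\dd L_i$ charges $\{X_I=0\}$. In particular, there are no jumps from this set.

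Let $x_I\ne0$, and choose $j\in I$ with $x_j=|x_I|$. Until $X_j$ falls to $x_j/2$, our process solves the $(I\setminus\{j\})$-problem. It can be continued to a full solution of that problem, so its law up to this time is determined. Now repeat from the new position. If the successive times have a finite limit $t$, then $X_I(t-)=0$, because at each step $X_I$ moves by at least half of its norm. Then $X_I(t)=0$, and $Z$ is continuous at $t$. Thus the law of $Z$, stopped when $X_I$ hits $0$, is unique and measurable in $x_I$.

The same argument applies to the projected data. So Proposition~\ref{prop:corner} applies to $X_I$.

{\it Step 3: Through the corner.} Fix $a\in(0,1/2]$. Let $\sigma_0'$ be the first zero of $X_I$. Let $\sigma_n$ be the first time after $\sigma'_{n-1}$ when $|X_I|\ge a$, and let $\sigma_n'$ be the next zero. Delete the time intervals $(\sigma_{n-1}',\sigma_n]$, together with the increments of $Z$ on them, and join the remaining pieces into a process $Z^a$.

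By Proposition~\ref{prop:corner}, the conditional law of $X_I(\sigma_n)$ given the past at $\sigma_{n-1}'$ is a fixed measure. By Step 2, the conditional law of the next piece is determined by $X_I(\sigma_n)$. Hence the law of $Z^a$ is the same for all solutions.

The deleted set is predictable, and $|X_I(t-)|\le a$ on it. By Step 2 and dominated convergence, its part in $[0,T]$ has expected Lebesgue measure and expected $\dd L_i$-measures tending to $0$ as $a\to0$. These measures control the quadratic variation of the deleted part of $B$, and the compensator of $\sum(1\wedge|\Delta J_i|)$ over the deleted jumps. So the deleted time and the deleted part of $Z$ tend to $0$ in probability, uniformly on $[0,T]$. Since $Z$ is right-continuous, $Z^a(t)\to Z(t)$ in probability for each $t$. Therefore the law of $Z$ is unique. \qed

\subsection{Proof of Theorem~\ref{thm:limit}} By Proposition~\ref{prop:tight} and Theorem~\ref{thm:unique}, $(\tilde l_n,\tilde y_n)\Rightarrow(l,X\circ l_0)$. We may assume almost sure convergence. In the original time,
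\[
y_n=\tilde y_n\circ A_n^{-1},\qquad A_n=\tilde l_{n,0}+\sum_i\varrho_{n,i}\tilde l_{n,i}.
\]

{\it Case 1: All $\varrho_i$ are finite.} Then $A_n\to A\circ l_0$ locally uniformly, and the limit is a homeomorphism of $\R_+$. Composition is continuous at such time changes \cite[Theorem 13.2.2]{Whitt}. Hence $y_n\to X\circ A^{-1}$.

{\it Case 2: $I_\infty\ne\varnothing$.} We need two facts about $\sigma$. First, $X$ has no negative jumps, and its jumps have continuous compensators. If $\sigma>0$, the hitting times of $\{\min_{I_\infty}X_i\le1/k\}$ therefore announce a predictable time, at which $X$ is continuous if this time is finite. So this time is $\sigma$. Thus $X$ is continuous at $\sigma$, and $\min_{I_\infty}X_i$ is bounded away from $0$ on $[0,t]$ for each $t<\sigma$.

Second, on $\{\sigma<\infty\}$ the event that $\sum_{I_\infty}L_i(t)>0$ for all $t>\sigma$ has conditional probability at least $c$ given $\mathcal F_\sigma$. This follows by starting trials at arbitrarily small scales and using Lemma~\ref{lem:lower}(c). The event belongs to $\mathcal F_\sigma$, so it occurs almost surely.

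Let $u_*=l_0^{-1}(\sigma)$. For $u<u_*$ and large $n$, the first fact and Definition~\ref{def:switch}(b) give $\tilde l_{n,i}(u)=0$ for $i\in I_\infty$. So $A_n(u)\to A(l_0(u))$. For $u>u_*$, the second fact gives $A_n(u)\to\infty$. Hence $A_n^{-1}\to l_0^{-1}(A^{-1}\wedge\sigma)$ locally uniformly. Before time $A(\sigma)$, we conclude as in Case 1. Near this time and after it, $y_n$ is uniformly close to $X(\sigma)$ on bounded intervals, because $X$ is continuous at $\sigma$. Thus $y_n\to X_\varrho$. \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:time}} By \cite[Section II.2d]{JS}, $Y$ is a semimartingale whose characteristics are those of the independent $F_j$, run on the clocks $l_j$. In particular, $Y_j$ is constant on the intervals where $l_j$ is constant, and it converges at infinity if $l_j$ is bounded. So $Y_j=F_j\circ l_j$ for an RCLL path $F_j$ defined up to time $l_j(\infty)$. Continue this path with independent L\'evy increments.

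For left-continuous step functions $\xi_j$ with bounded supports, It\^o's formula shows that
\[
\exp\sum_j\Big(\mathrm i\int_0^t\xi_j(l_j(s))\cdot\dd Y_j(s)+\int_0^{l_j(t)}\psi_j(\xi_j(s))\,\dd s\Big)
\]
is a local martingale. It is bounded, so its limit at infinity has mean $1$. The added increments contribute a factor with conditional mean $1$. Hence $\E\exp(\mathrm i\sum_j\int\xi_j\cdot\dd F_j)=\exp(-\sum_j\int\psi_j(\xi_j(s))\,\dd s)$, which identifies the joint law of the $F_j$. \qed

\subsection{Proof of Lemma~\ref{lem:osc}} Put $v^\varnothing=0$, and let $p$ be the smallest positive entry of all the vectors $v^I$. Fix a large $N\ge1$, and define $a_0=0$ and $a_{n+1}=(a_n+N)(1+1/p)$. For $\eta>\omega$ and $z\in\R^d$, let
\[
\Psi(z)=\eta\log\sum_Ie^{g_I(z)},\qquad g_I(z)=a_{|I|}-v^I\cdot z/\eta ,
\]
where $I$ runs over all subsets of $\{1,\dots,d\}$. Write $k=\kappa(z)/\eta$. Then $g_I\le a_{|I|}+k$ for all $I$, and $\max_Ig_I\ge k$. So $\kappa\le\Psi\le\kappa+C\eta$. Also $\nabla\Psi=-\sum_Iq_Iv^I\le0$, where the weights $q_I$ are proportional to $e^{g_I}$ and sum to $1$.

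Suppose $z_i+\kappa(z)\le\eta$. We claim that $q_I\le e^{-N}$ whenever $i\notin I$. This is clear if $g_I\le k-N$. Otherwise, $\sum_{j\in I}v_j^I(z_j+\kappa(z))\le(a_{|I|}+N)\eta$, and all the terms are non-negative. Hence $z_j+\kappa(z)\le(a_{|I|}+N)\eta/p$ for every $j\in I\cup\{i\}$. It follows that
\[
g_{I\cup\{i\}}\ge a_{|I|+1}+k-(a_{|I|}+N)/p=a_{|I|}+k+N\ge g_I+N,
\]
which proves the claim. By \eqref{eq:v}, for large $N$ we thus have $\nabla\Psi(z)\cdot b_i\le-c$ whenever $i\in I_*$ and $z_i+\kappa(z)\le\eta$.

Let $\hat w$ be the coordinatewise running maximum of $w$ from time $s$, and put $\hat y=\hat w+\sum_{i\in I_*}b_il_i$. Then $y\le\hat y\le y+\eta\one$ and $\hat y(s)=y(s)$. Hence $\hat y_i+\kappa(\hat y)\le\eta$ holds $\dd l_i$-almost everywhere. The path $\hat y$ has bounded variation, and the increments of $\hat w$ can only decrease $\Psi$. The chain rule gives
\[
\Psi(\hat y(t))+c\sum_{i\in I_*}\big(l_i(t)-l_i(s)\big)\le\Psi(y(s)).
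\]
It remains to use $\kappa(y(t))\le\Psi(\hat y(t))+\eta$ and $\Psi(y(s))\le\kappa(y(s))+C\eta$, and to let $\eta\downarrow\omega$. \qed

\end{document}
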